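\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{hyp}[thm]{HYPOTHESIS}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\hy}{\widehat{y}}
\newcommand{\mK}{{\mathbb K}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mW}{{\mathbb W}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bR}{{\bf R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\begin{abstract}
We study how topological entropy appears when the Radius Inequality of an aperiodic Kuperberg plug is broken. We prove that:
(1) Every Kuperberg plug, generic or not, lies on a smooth curve of plugs with positive entropy on one side and exactly two periodic orbits on the other;
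(2) In a generic unfolding $\mK_\e$ of any nondegenerate Kuperberg plug, the entropy $h(\e)$ is positive for all small $\e>0$, and $\log(1/h(\e))$ is asymptotic to an explicit multiple of $\e^{-1/2}\log^2(1/\e)$, as is the logarithm of the shortest period;
(3) For a degenerate plug, the entropy can vanish along a sequence $\e\to0^+$, although the Radius Inequality fails by exactly $\e$.
\end{abstract}

\title{The onset of entropy near Kuperberg flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns the flows which are $C^\infty$-close to the aperiodic flows constructed by K.~Kuperberg in \cite{Kuperberg1994}. We show that each of her plugs is a limit of plugs with positive topological entropy, and we determine the rate at which entropy is created in a generic deformation.

A Kuperberg plug is made by inserting two pieces of a modified Wilson plug \cite{Wilson1966} into that same plug. When an orbit enters one of the insertions, its radius coordinate jumps by an amount $\rho$. The \emph{Radius Inequality} asks that $\rho>0$, except at one special point of each insertion, where $\rho=0$. This forces the flow to be aperiodic. As Ghys noted in \cite{Ghys1995}, its entropy is then zero by a theorem of Katok \cite{Katok1980}. The dynamics of these flows was studied further in \cite{Matsumoto1995,Kuperbergs1996,HR2016,Ingebretson}.

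The closest earlier work is the paper \cite{HR2018} of Hurder and Rechtman; see also their surveys \cite{HRpersp,HRdreams}. They introduced the \emph{Parametrized Radius Inequality}, in which the minimum of $\rho$ is $-\e$. For $\e<0$ they found exactly two periodic orbits. They also constructed a deformation of a \emph{generic} Kuperberg plug which has positive entropy for $\e>0$ \cite[Theorem~1.2]{HR2018}. That deformation is of a special kind. The lower insertion is lifted, by an amount much larger than $\e$, until the periodic orbit of the Wilson flow misses the region $\{\rho\leq0\}$. No rate for the entropy is given there.

Our first result removes all the hypotheses on the Kuperberg plug.

\begin{thm}\label{thm-main1}
Let $\mK$ be any Kuperberg plug. There is a $C^\infty$ family of plugs $\mK_t$, for $|t|<t_0$, with $\mK_0=\mK$, such that:
\begin{enumerate}
\item For $t<0$, the flow has exactly two periodic orbits and zero topological entropy;
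\item For $t>0$, the flow has positive topological entropy and infinitely many periodic orbits.
\end{enumerate}
\end{thm}

Part (1) is essentially \cite[Theorem~1.1]{HR2018}. Part (2) is deduced from our main result, which applies to generic deformations and is quantitative. Let $x$ and $y$ be the radial and vertical coordinates centered at the special point of the $i$-th insertion, and write the jump as $\rho_i^\e(x,y)$. We call a Kuperberg plug \emph{nondegenerate} if the jump, and the vertical component of the Wilson field, have positive definite Hessians at their zeros. For any smooth family of insertions through such a plug, there are positive definite quadratic forms $Q_i$ and numbers $\nu_i$ with
\begin{equation}\label{eq-taylor}
\rho_i^\e(x,y)=Q_i(x,y)-\nu_i\e+O\big(|(x,y)|^3+|\e|\,|(x,y)|+\e^2\big).
\end{equation}
Set $m_i=\min_y Q_i(1,y)>0$.

\begin{thm}\label{thm-main2}
Let $\mK_\e$ be a smooth unfolding of a nondegenerate Kuperberg plug. Assume that $\nu_1/m_1\neq\nu_2/m_2$, and that the larger of these ratios, written $\nu/m$, is positive. Then for all sufficiently small $\e>0$:
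\begin{enumerate}
\item The topological entropy $h(\e)$ of the flow in $\mK_\e$ is positive, and
\begin{equation}\label{eq-law}
\log\frac1{h(\e)}=\frac{\log^2(1/\e)}{8\sqrt{m\nu\e}}\left(1+O\left(\frac{\log\log(1/\e)}{\log(1/\e)}\right)\right);
\end{equation}
\item The flow has finitely many periodic orbits below any given period, and the logarithm of the shortest period is also given by the right-hand side of \eqref{eq-law}.
\end{enumerate}
\end{thm}

Here $(m,\nu)=(m_i,\nu_i)$ for the index $i$ with the larger ratio. In particular, the entropy is positive but vanishes to infinite order at $\e=0$, and the constant in \eqref{eq-law} does not depend on the Wilson flow. The Parametrized Radius Inequality gives $\nu_1=\nu_2=1$, so the hypothesis then reads $m_1\ne m_2$. The theorem also applies to every nondegenerate plug when one insertion is pushed in at positive speed and the other is left alone. We do not settle the exceptional case $\nu_1/m_1=\nu_2/m_2$; see Remark~\ref{rmk-balanced}.

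One might expect the Parametrized Radius Inequality by itself to give positive entropy for all small $\e>0$. This is false, so the nondegeneracy of the insertions cannot simply be dropped.

\begin{thm}\label{thm-main3}
There is a smooth unfolding $\mK_\e$ of a Kuperberg plug, built on a nondegenerate Wilson flow and satisfying the Parametrized Radius Inequality, and a sequence $\e_n\to0^+$, such that the flow in $\mK_{\e_n}$ has at most four periodic orbits and zero topological entropy.
\end{thm}

Section~\ref{sec-plugs} recalls the construction of the plugs. In Section~\ref{sec-trees} we describe an orbit as a depth-first search of a tree. This description is not new. It is a form of the matching of entries with exits in \cite{Kuperberg1994,Ghys1995,Matsumoto1995}, of the stack in \cite[Section~5]{Kuperbergs1996}, and of the tree of propellers in \cite{HR2016}.

A search which meets an infinite subtree never leaves it. In Section~\ref{sec-upper} we show that this pushes all periodic orbits to the edge of the trapped set, where the finite subtrees are very large. This bounds the entropy from above. In Section~\ref{sec-edge} we locate the edge precisely. Near it, the choice of the first infinite subtree resembles the greedy algorithm for R\'enyi's $\beta$-expansions \cite{Renyi1957}, with $\beta-1$ of order $\sqrt\e$. We use this in Section~\ref{sec-horseshoe} to build a horseshoe and complete the proof of Theorem~\ref{thm-main2}. Theorems~\ref{thm-main1} and \ref{thm-main3} are proved in Sections~\ref{sec-all} and \ref{sec-zero}.

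\section{Construction of the plugs and their unfoldings}\label{sec-plugs}

In this section we fix notation, and list the properties of the construction which will be used. We follow \cite[Section~2]{HR2018}, where illustrations and further details can be found.

\subsection{The Wilson plug}\label{subsec-wilson}

Let $\mW=[1,3]\times\mS^1\times[-2,2]$, with coordinates $(r,\theta,z)$, and let
$$\cW=g(r,z)\frac{\partial}{\partial z}+f(r,z)\frac{\partial}{\partial\theta}.$$
The smooth function $g\geq0$ is even in $z$, and vanishes exactly at $(2,\pm1)$. The smooth function $f$ is odd in $z$, and $f(2,-1)\neq0$. Near $\partial\mW$, the function $g$ is constant and $f=0$. The flow of $\cW$ preserves
$$x=r-2,$$
and its closed orbits are $\cO_i=\{x=0,\ z=(-1)^i\}$ for $i=1,2$. We write points of the annulus $[1,3]\times\mS^1$ as $p=(x,\theta)$. The \emph{Wilson orbit of $p$} is the forward $\cW$-orbit of $(p,-2)$. If $x(p)\neq0$, it ends at $(p,2)$, by symmetry. If $x(p)=0$, it spirals onto $\cO_1$.

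\subsection{Self-insertions}\label{subsec-insertions}

Let $L_1,L_2$ be closed disks in the annulus, and let $\sigma_i$ be embeddings of $D_i=L_i\times[-2,2]$ into $\mW$, chosen as in Kuperberg's construction; see conditions (K1)--(K6) of \cite{HR2018}. We use the following features of that construction.
\begin{itemize}
\item The sets $D_1$, $D_2$, $\sigma_1(D_1)$, $\sigma_2(D_2)$ are pairwise disjoint.
\item The map $\sigma_i$ sends each vertical segment to an arc of a $\cW$-orbit, preserving its orientation. The faces $\cL_i^\pm=\sigma_i(L_i\times\{\pm2\})$ are transverse to $\cW$.
\item The set $\sigma_i(D_i)$ meets $\cO_1\cup\cO_2$ in a single arc. This arc lies on $\cO_i$, and is the image of the segment over an interior point $o_i$ of $L_i$.
\end{itemize}
We write $\sigma$ for $\sigma_i$ on $D_i$. Identifying each $D_i$ with its image gives a manifold $\mK$, which carries a smooth nonsingular flow. Its orbits follow $\cW$ outside of the sets $\sigma_i(D_i)$, up to a smooth change of speed, and obey two rules for $p\in L_1\cup L_2$.
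\begin{itemize}
\item On reaching $\sigma(p,-2)$, the orbit continues from $(p,-2)$. This is an \emph{entry at $p$}.
\item On reaching $(p,2)$, the orbit continues from $\sigma(p,2)$. This is an \emph{exit at $p$}.
\end{itemize}
By compactness, the time between two entries is bounded below. The result is a plug. In particular, an orbit which traverses $\mK$ leaves it directly above the point where it came in \cite[Section~3]{HR2018}.

The \emph{jump} at the point $q=\sigma(p,-2)$ of an entry face is $\rho(q)=r(p)-r(q)$. We call $\mK$ a \emph{Kuperberg plug} if $\rho\geq0$, with equality exactly at the two points $\sigma(o_i,-2)$. An \emph{unfolding} $\mK_\e$ of a Kuperberg plug $\mK_0$ is given by a smooth family of insertions $\sigma_i^\e$ into the same Wilson plug. It satisfies the \emph{Parametrized Radius Inequality} if $\rho\geq-\e$, with equality at just one point of each entry face, and $r=2+\e$ at that point.

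Near $\cO_i$ we set $y=z-(-1)^i$, and call $y$ the \emph{height}. For small $\e$, a neighborhood of $\sigma(o_i,-2)$ in $\cL_i^-$ is a graph $\theta=\vartheta_i(x,y)$ over a fixed small rectangle centered at the origin. We call it the $i$-th \emph{patch}. Its point with coordinates $(x,y)$ is $\sigma(p,-2)$, where
\begin{equation}\label{eq-patch}
p=\big(x+\rho_i(x,y),\ \Theta_i(x,y)\big).
\end{equation}
The functions $\vartheta_i$, $\rho_i$, $\Theta_i$ are smooth in $(x,y,\e)$ on a somewhat larger domain, and we omit $\e$ from the notation. Off the two patches, $\rho$ is bounded below by a positive constant for small $\e$.

We can now state the assumptions of Theorem~\ref{thm-main2} in the form in which they are used.

\begin{hyp}\label{hyp-W}
The Hessian of $g$ at $(2,\pm1)$ is positive definite.
\end{hyp}

\begin{hyp}\label{hyp-I}
The forms $Q_1,Q_2$ in \eqref{eq-taylor} are positive definite. For one index $i$, called \emph{dominant}, we have $\nu_i>0$ and $\nu_i/m_i>\nu_{3-i}/m_{3-i}$.
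\end{hyp}

Throughout, $c$ and $C$ are positive constants, independent of $\e$, which may change from line to line. Numbered constants are fixed. We write $u\asymp v$ if $cv\leq u\leq Cv$.

\subsection{Entropy of a plug}

Let $h(\mK)$ be the topological entropy of the flow on the compact set of points whose whole orbit stays in $\mK$. Let $\pi(T)$ be the number of periodic orbits of least period at most $T$. We use the following theorem of Lima and Sarig \cite[Theorem~1.1]{LS2019}, which sharpens a bound of Katok \cite{Katok1980}: \emph{if a nonsingular $C^\infty$ flow on a closed $3$-manifold has entropy $h>0$, then for all large $T$ it has at least a positive constant times $e^{hT}/T$ periodic orbits of period at most $T$.}

Insert $\mK$ into a flow box of a minimal linear flow on the $3$-torus, adjusting the speed outside of the plug. Since $\mK$ is a plug, every periodic orbit of the new flow is contained in $\mK$. Hence
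\begin{equation}\label{eq-katok}
h(\mK)\leq\liminf_{T\to\infty}\frac1T\log\big(1+\pi(T)\big).
\end{equation}

\section{Trees and periodic orbits}\label{sec-trees}

In this section we relate the orbits in $\mK$ to the orbits of the Wilson flow. No inequality for the jump is assumed.

\subsection{Excursions}

\begin{defn}
A point $p'\in L_1\cup L_2$ is a \emph{child} of a point $p$ of the annulus if the Wilson orbit of $p$ passes through $\sigma(p',-2)$. The children of $p$ are ordered by the time of passage. A \emph{chain} is a sequence in which each term is a child of the preceding one. We let $N(p)\in[1,\infty]$ be the number of finite chains starting at $p$.
\end{defn}

Thus $N(p)$ is the size of the tree of descendants of $p$. If $x(p)=0$, then $p$ has infinitely many children, so $N(p)=\infty$.

The \emph{level} along an orbit in $\mK$ increases by one at each entry, and decreases by one at each exit. An entry is \emph{matched} with the first later exit which restores the previous level, if there is one. The orbit segment between them is an \emph{excursion}.

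\begin{lemma}\label{lem-excursion}
An entry at $p$, or an exit at $p$, is matched if and only if $N(p)<\infty$. In that case the two are matched with each other. The excursion follows the Wilson orbit of $p$, with each arc $\sigma(\{p'\}\times[-2,2])$ replaced by the excursion of the child $p'$. It contains $N(p)$ entries.
\end{lemma}

\begin{proof}
Suppose that an entry at $p$ is matched, and argue by induction on the number of entries in its excursion. The entries inside the excursion are matched, each with an exit at the same point. Replace the maximal inner excursions by the arcs $\sigma(\{p'\}\times[-2,2])$. We obtain a $\cW$-orbit from $(p,-2)$ to the top of $\mW$, which must end at $(p,2)$. This gives the description of the excursion, and $N(p)=1+\sum N(p')<\infty$.

Conversely, let $N(p)<\infty$, so that $x(p)\ne0$. By induction on $N(p)$, the orbit entering at $p$ returns from each of the finitely many children of $p$. It therefore reaches $(p,2)$. The assertion for exits follows, since there is only one orbit through an exit point.
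\end{proof}

\subsection{Cycles}

\begin{lemma}\label{lem-types}
Every periodic orbit in $\mK$ is of one of the following types.
\begin{itemize}
\item[$(0)$] It consists of an arc of $\cO_i$ and the excursion of $o_i$. Such an orbit exists if and only if $N(o_i)<\infty$.
\item[$(+)$] Its unmatched entries form a periodic sequence $(p_j)_{j\in\mZ}$, where $p_{j+1}$ is the first child of $p_j$ with $N=\infty$.
\item[$(-)$] Its unmatched exits, read backwards in time, form a periodic sequence $(p_j)_{j\in\mZ}$. Here $p_{j+1}$ is the first point $p'$ with $N(p')=\infty$ for which the backward $\cW$-orbit of $(p_j,2)$ meets $\sigma(p',2)$. If $x(p_j)\neq0$, this is the last child of $p_j$ with $N=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n$ be the change of level over one period. If $n=0$, start at a time when the level is minimal. All entries are matched, and replacing the maximal excursions by Wilson arcs gives a closed $\cW$-orbit. This is type $(0)$.

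If $n>0$, the unmatched entries are the last times at which the orbit rises to each given level. There are $n$ of them in a period. Between two consecutive ones, all entries and exits are matched, so Lemma~\ref{lem-excursion} gives type $(+)$. If $n<0$, the same argument in reversed time gives type $(-)$.
\end{proof}

We call the sequence $(p_j)$ the \emph{cycle} of an orbit of type $(\pm)$. The cycle and the sign determine the orbit. Write $x_j=x(p_j)$ and $q_j=\sigma(p_{j+1},-2)$, so that
$$x(q_j)=x_j,\qquad x_{j+1}=x_j+\rho(q_j).$$
Suppose that $q_j$ lies in a patch. Follow its $\cW$-orbit for one turn, backwards for type $(+)$ and forwards for type $(-)$, to the adjacent crossing $\sigma(p_j^*,-2)$ of the same face. We call $p_j^*$ the \emph{neighbor} of $p_{j+1}$. By Lemma~\ref{lem-types}, we have $N(p_j^*)<\infty$, and the excursion of $p_j^*$ is part of the orbit segment between $p_j$ and $p_{j+1}$.

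\subsection{Wilson dynamics}

\begin{lemma}\label{lem-wilson}
Assume Hypothesis~\ref{hyp-W}, and take the patches small enough.
\begin{enumerate}
\item If $x\neq0$, the duration of the Wilson orbit of $p=(x,\theta)$, and the number of children of $p$, are at most $C/|x|$.
\item If a $\cW$-orbit crosses a patch at $(x,y)$, the heights of the two adjacent crossings differ from $y$ by amounts $\asymp x^2+y^2$.
\item For small $x\neq0$, the Wilson orbit of $(x,\theta)$ crosses the $i$-th patch at the heights $y$ for which $\theta+\Xi_i(x,y)\in2\pi\mZ$, where
$$\Xi_i(x,y)=\int_{-2}^{(-1)^i+y}\frac fg(2+x,z)\,dz-\vartheta_i(x,y).$$
Moreover, $|\partial_y\Xi_i|\asymp(x^2+y^2)^{-1}$ and $|\partial_x\Xi_i|\leq Cx^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\cO_i$ we have $g\asymp x^2+y^2$, $|\nabla g|\leq C|(x,y)|$ and $|f|\asymp1$. Elsewhere $g\geq c$. The duration is $\int dz/g\leq C/|x|$, and the time between two crossings of the entry faces is bounded below. This gives (1). One turn near $\cO_i$ takes a time $\asymp1$. During this time $\dot y=g$, so $x^2+y^2$ changes by a bounded factor. This gives (2). The equation in (3) follows from $d\theta/dz=f/g$, and the estimate for $\partial_y\Xi_i$ is immediate. Finally, $|\partial_x\Xi_i|\leq C+C\int_{-\infty}^\infty(x^2+y^2)^{-3/2}dy\leq Cx^{-2}$.
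\end{proof}

\section{Periodic orbits for $\e>0$}\label{sec-upper}

In this section we locate the cycles, and deduce an upper bound for the entropy. In Sections~\ref{sec-upper}--\ref{sec-horseshoe} we assume Hypotheses~\ref{hyp-W} and \ref{hyp-I}, and that $\e>0$ is sufficiently small. We drop the index of the dominant insertion, and set
$$\dl=\sqrt\e,\qquad \ell=\log\frac1\dl,\qquad \kappa=2\sqrt{m\nu},\qquad \lambda=1+\kappa\dl,$$
$$S=\frac{\ell^2}{\kappa\dl}=\frac{\log^2(1/\e)}{8\sqrt{m\nu\e}},\qquad E=\frac{\ell\log\ell}{\dl}.$$
The right-hand side of \eqref{eq-law} is $S+O(E)$.

\subsection{The trapped band}

We may assume that the functions $\rho_i$ are uniformly convex. In the dominant patch, let $\hy(x)=O(|x|+\e)$ be the point where $\rho(x,\cdot)$ is minimal, and let $\psi(x)$ be the minimum value. The function $\psi$ is smooth and convex, and $x+\psi(x)$ is increasing. By Taylor's formula,
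$$\psi(x)=mx^2-\nu\e+O(|x|^3+\e|x|+\e^2),\qquad \psi'(x)=2mx+O(x^2+\e).$$
Let $a$ be the positive zero of $\psi$. Then
\begin{equation}\label{eq-a}
a=\sqrt{\nu/m}\;\dl+O(\dl^2),\qquad \psi'(a)=\kappa\dl+O(\dl^2),
\end{equation}
\begin{equation}\label{eq-parabola}
\rho(x,y)-\psi(x)\asymp(y-\hy(x))^2 .
\end{equation}
The corresponding expansion in the other patch, with the inequality between the ratios in Hypothesis~\ref{hyp-I}, gives
\begin{equation}\label{eq-other}
\rho\geq cx^2\quad\text{off the dominant patch, if } x\geq a-\dl^2.
\end{equation}
As $\psi'(x)\geq cx$ for $x\geq a$, it follows that
\begin{equation}\label{eq-escape}
\rho\geq c\,x(x-a)\quad\text{on both entry faces, if } x\geq a.
\end{equation}
Finally, in either patch we have
\begin{equation}\label{eq-both}
\rho\geq-C\dl^2,\qquad x^2+y^2+|\nabla\rho|^2\leq C\big(\max(\rho,0)+\dl^2\big).
\end{equation}
Fix $C_0$ such that $|x|+|\rho|\leq(C_0-1)\dl$ wherever $\rho\leq0$. In particular $\psi(-C_0\dl)>0$. Hence, if $x(p)\geq-C_0\dl$, the same inequality holds for each child of $p$ in the dominant patch.

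\begin{lemma}\label{lem-band}
There is $C_1$ such that each point of the band $-C_0\dl\leq x\leq a-C_1\dl^3$ with $x\neq0$ has a child in this band. Consequently $N=\infty$ on the band.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-wilson}, the Wilson orbit crosses the dominant patch within $C\dl^2$ of the height $\hy(x)$. The coordinate $x'$ of this child satisfies $x'\leq x+\psi(x)+C\dl^4$. Put $a_1=a-C_1\dl^3$. For $x\leq a_1$ we obtain
$$x'\leq a_1+\psi(a_1)+C\dl^4\leq a_1-(\kappa C_1/2-C)\dl^4,$$
which is at most $a_1$ if $C_1$ is large. So from each point of the band there starts an infinite chain, or a chain which reaches $x=0$.
\end{proof}

Just outside of the band the trees may be finite, but they are very large.

\begin{prop}\label{prop-large}
If $-C_0\dl\leq x(p)\leq a+\ell^2\dl^3$, then $\log N(p)\geq S-CE$.
\end{prop}

\begin{proof}
Let $\ell^2\dl^3\leq w\leq\dl/\ell$, and suppose that $-C_0\dl\leq x(p)\leq a+w$ and $x(p)\neq0$. Consider the children of $p$ given by crossings of the dominant patch with $|y-\hy(x)|\leq\sqrt{\dl w/\ell}$. These crossings are at most $C\dl^2$ apart, so there are at least $c\sqrt{w/(\ell\dl^3)}$ of them. By \eqref{eq-a} and \eqref{eq-parabola}, the children satisfy
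$$-C_0\dl\leq x'\leq a+w+\psi(a+w)+C\dl w/\ell\leq a+\lambda_+w,$$
where $\lambda_+=1+\kappa\dl+C\dl/\ell$.

Apply this successively with $w_j=\ell^2\dl^3\lambda_+^j$ for $0\leq j<n$, where $n$ is the largest integer with $w_n\leq\dl/\ell$. At step $j$ there are at least $c\sqrt\ell\,\lambda_+^{j/2}\geq\lambda_+^{j/2}$ choices. If some descendant has $x=0$, then $N(p)=\infty$. Otherwise, since $n\log\lambda_+=2\ell-O(\log\ell)$, we have
\[
\log N(p)\geq\frac{n(n-1)}4\log\lambda_+=\frac{(2\ell-O(\log\ell))^2}{4\log\lambda_+}\geq S-CE.\qedhere
\]
\end{proof}

\subsection{Location of the cycles}

\begin{prop}\label{prop-location}
There is no periodic orbit of type $(0)$. Every cycle lies in the region $a-C\dl^3\leq x\leq a$. A periodic orbit whose level changes by $\pm n$ in one period has period at least $n\,e^{S-CE}$.
\end{prop}

\begin{proof}
We have $x(o_i)=\rho_i(0,0)=O(\dl^2)$, so $N(o_i)=\infty$ by Lemma~\ref{lem-band}. This excludes type $(0)$.

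Let $(p_j)$ be a cycle. The step leaving a maximum of $(x_j)$ has $\rho\leq0$, so $x_j\leq a$ for all $j$, by \eqref{eq-escape}. The step arriving at a minimum also has $\rho\leq0$, so $x_j\geq-(C_0-1)\dl$ for all $j$. Let $D=\max_j(a-x_j)\leq C\dl$.

For every $j$ we have $\rho(q_j)\leq D$, so $q_j$ lies in a patch. By \eqref{eq-both} and Lemma~\ref{lem-wilson}(2), the neighbor satisfies
\begin{equation}\label{eq-neighbor}
|x(p_j^*)-x_{j+1}|\leq C(D+\dl^2)^{3/2}.
\end{equation}
In particular $x(p_j^*)\geq-C_0\dl$. Since $N(p_j^*)<\infty$, Lemma~\ref{lem-band} gives $x(p_j^*)>a-C_1\dl^3$. Therefore
$$D\leq C_1\dl^3+C(D+\dl^2)^{3/2}.$$
As $D$ is small, this implies $D\leq C\dl^3$.

Now \eqref{eq-neighbor} gives $x(p_j^*)\leq a+C\dl^3$, so Proposition~\ref{prop-large} applies to $p_j^*$. One period contains $n$ disjoint excursions of neighbors, and each of these lasts for a time at least $cN(p_j^*)$.
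\end{proof}

\subsection{A good rectangle}

Fix $C_2\geq\max(1,2C_1)$ such that all cycles lie in $|x-a|\leq C_2\dl^3$. Let $\theta_*=\Theta(a,\hy(a))$, and set
$$J=[\theta_*-\dl,\theta_*+\dl],\qquad \bR=[a-C_2\dl^3,a+C_2\dl^3]\times J.$$
Suppose that $|x(p)-a|\leq C_2\dl^3$, and that $p'$ is a child of $p$ with $x(p')\leq a+C_2\dl^3$. By \eqref{eq-other} and \eqref{eq-parabola}, it comes from a crossing of the dominant patch with $|y-\hy(a)|\leq C_3\dl^{3/2}$, for some constant $C_3$. Hence $\theta(p')\in J$. In particular, \emph{all cycles lie in $\bR$}.

By Lemma~\ref{lem-wilson}(3), each crossing of the dominant patch at a height $O(\dl)$ depends smoothly on $p\in\bR$, with
\begin{equation}\label{eq-dy}
\partial y/\partial x=O(1),\qquad \partial y/\partial\theta=O(\dl^2).
\end{equation}
So its height varies by $O(\dl^3)$ over $\bR$. Let $y_k(p)$ be those crossing heights which satisfy $|y_k(a,\theta_*)-\hy(a)|\leq2C_3\dl^{3/2}$. We number them in increasing order, which is the order in time, so that
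\begin{equation}\label{eq-numbering}
y_0(a,\theta_*)\leq\hy(a)<y_1(a,\theta_*).
\end{equation}
Then $y_{k+1}-y_k\asymp\dl^2$, and there are fewer than $1/\dl$ indices. Define the \emph{branches}
$$F_k(p)=\big(x+\rho(x,y_k(p)),\ \Theta(x,y_k(p))\big),\qquad p=(x,\theta)\in\bR.$$
Their second coordinates take values in $J$. By the preceding paragraph,
\begin{equation}\label{eq-branches}
\text{a child of $p\in\bR$ is either some $F_k(p)$, or has $x>a+C_2\dl^3$.}
\end{equation}
At the points $(x,y_k(p))$ we have $\partial_y\rho=O(\dl^{3/2})$ and $\partial_x\rho=\psi'(a)+O(\dl^{3/2})$. With \eqref{eq-a} and \eqref{eq-dy}, this gives
\begin{equation}\label{eq-DF}
DF_k=\begin{pmatrix}\lambda+O(\dl^{3/2})&O(\dl^{7/2})\\ O(1)&O(\dl^2)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem-unique}
Given indices $(k_j)_{j\in\mZ}$, there is at most one sequence $(p_j)_{j\in\mZ}$ in $\bR$ with $p_{j+1}=F_{k_j}(p_j)$.
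\end{lemma}

\begin{proof}
For two such sequences, let $U$ and $V$ be the suprema of the distances between their $x$-coordinates and between their $\theta$-coordinates. As $\bR$ is convex, \eqref{eq-DF} gives $V\leq CU+C\dl^2V$ and $(1+\kappa\dl/2)U\leq U+C\dl^{7/2}V$. Hence $U=V=0$.
\end{proof}

\begin{prop}\label{prop-upper}
The number $\pi(T)$ is finite for all $T$, every period is at least $e^{S-CE}$, and $h(\e)\leq e^{-S+CE}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-location}, an orbit of period at most $T$ has a cycle which repeats after $n$ steps, where $1\leq n\leq Te^{-S+CE}$. The cycle lies in $\bR$, where $x>0$, so for either sign it is a chain. Its steps are branches, by \eqref{eq-branches}. By Lemma~\ref{lem-unique}, there are at most $2\dl^{-n}$ orbits for each $n$. Thus \eqref{eq-katok} gives $h(\e)\leq\ell e^{-S+CE}$, and the factor $\ell$ is absorbed by enlarging $C$.
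\end{proof}

\section{The edge of the trapped set}\label{sec-edge}

We next find the curve in $\bR$ beyond which all trees are finite. We then show that the bound of Proposition~\ref{prop-large} is sharp for points which lie beyond this curve and are not extremely close to it.

\subsection{The depth function}

The curve is obtained by the contraction argument which is standard for the Bellman equation of a discounted control problem.

\begin{lemma}\label{lem-edge}
There is a function $\vp\colon J\to[a-C_1\dl^3,a]$, and there are functions $b_k\colon J\to[0,\infty)$ with $\min_kb_k\equiv0$, such that the \emph{depth} $d(x,\theta)=\vp(\theta)-x$ satisfies
\begin{equation}\label{eq-depth}
d(F_k(p))=\big(\lambda+O(\dl^{3/2})\big)\,d(p)-b_k(\theta)\qquad\text{for } p=(x,\theta)\in\bR.
\end{equation}
The functions $\vp$ and $b_k$ have Lipschitz constants $O(\dl^{7/2})$.
\end{lemma}

\begin{proof}
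Consider the complete metric space of functions $\vp\colon J\to[a-C_1\dl^3,a]$ with Lipschitz constant at most $\dl^3$, in the uniform norm. For such a function let
$$G_k(p)=x(F_k(p))-\vp\big(\theta(F_k(p))\big),\qquad G=\min_kG_k.$$
By \eqref{eq-DF}, the difference quotients of each $G_k$, and so of $G$, are $\lambda+O(\dl^{3/2})$ in $x$ and $O(\dl^{7/2})$ in $\theta$. We have $G(a,\theta)\geq0$ because $\psi(a)=0$. We have $G(a-C_1\dl^3,\theta)\leq0$ by Lemma~\ref{lem-band} and \eqref{eq-branches}. So the zero set of $G$ is the graph of a function $\widetilde\vp$ in the same space, with Lipschitz constant $O(\dl^{7/2})$.

Changing $\vp$ by at most $s$ changes $G$ by at most $s$, and so changes $\widetilde\vp$ by at most $s/(1+\kappa\dl/2)$. Let $\vp$ be the fixed point of this contraction, and put $b_k(\theta)=G_k(\vp(\theta),\theta)$. Since $d\circ F_k=-G_k$, the assertions follow from the bounds on the difference quotients.
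\end{proof}

Only the two central branches can attain the minimum.

\begin{lemma}\label{lem-gaps}
There are $c_1,C_4>0$ such that, on $J$,
$$b_k\geq b_{k+1}+c_1\dl^4\ \text{ for } k\leq-1,\qquad b_k\geq b_{k-1}+c_1\dl^4\ \text{ for } k\geq2,$$
$$\min(b_0,b_1)=0,\qquad b_k\leq C_4\dl^4\ \text{ for } -1\leq k\leq2.$$
\end{lemma}

\begin{proof}
Put $x=\vp(\theta)$ and $y_k=y_k(x,\theta)$. Then $b_k(\theta)=x+\rho(x,y_k)-\vp(\Theta(x,y_k))$, so
$$b_k-b_{k+1}=\rho(x,y_k)-\rho(x,y_{k+1})+O(\dl^{11/2}).$$
By \eqref{eq-numbering}, we have $y_0\leq\hy(x)+C\dl^3$ and $y_1\geq\hy(x)-C\dl^3$. The function $\rho(x,\cdot)$ is uniformly convex with minimum at $\hy(x)$, and $y_{k+1}-y_k\asymp\dl^2$. This gives the first two inequalities, and hence $\min(b_0,b_1)=\min_kb_k=0$. For $-1\leq k\leq2$ we have $y_k-\hy(x)=O(\dl^2)$, so these four functions $b_k$ differ by $O(\dl^4)$.
\end{proof}

\subsection{The size of the finite trees}

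\begin{prop}\label{prop-small}
Suppose that $x(p)>a+C_2\dl^3$, or that $p\in\bR$ and $d(p)\leq-\dl^8$. Then $\log N(p)\leq S+CE$.
\end{prop}

\begin{proof}
Consider the three regions
$$Z_1=\{p\in\bR\mid d(p)\leq-\dl^8\},\qquad Z_2=\{C_2\dl^3<x-a\leq\dl/\ell^2\},$$
$$Z_3=\{x-a>\dl/\ell^2\}.$$
By \eqref{eq-depth}, \eqref{eq-branches} and \eqref{eq-escape}, a chain starting at $p$ stays in their union, and visits them in increasing order. Each of its points has at most $C/\dl$ children. Let $N_i\geq1$ bound the number of chains which start at any given point of $Z_i$ and stay in $Z_i$. Then $N(p)\leq(C/\dl)^2N_1N_2N_3$.

\emph{The region $Z_3$.} By \eqref{eq-escape}, each step multiplies $x-a$ by at least $1+c\dl$. So $x-a\geq\dl$ after $C\dl^{-1}\log\ell$ steps. From then on $\rho\geq cx^2$, and each step decreases $1/x$ by at least a constant. There are thus at most $C/\dl$ further steps. Hence we can take $\log N_3\leq CE$.

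For a point of $Z_1\cup Z_2$, put $w=\max(x-a,\dl^3)$. Call a step from this point \emph{short} if its jump is at most $\ell\dl w$, and \emph{long} otherwise. Since $\ell\dl w\leq\dl^2/\ell$, a short step uses the dominant patch, by \eqref{eq-other}. Since $\psi(x)\geq-C\dl^4$, its height satisfies $(y-\hy(x))^2\leq C\ell\dl w$. The crossings are at least $c\dl^2$ apart. So the number of short steps from the point is at most
\begin{equation}\label{eq-short}
C\sqrt{\ell w/\dl^3}.
\end{equation}

\emph{The region $Z_1$.} By \eqref{eq-depth}, each step multiplies $|d|$ by at least $1+\kappa\dl/2$. So a chain has $n\leq C\ell/\dl$ steps. Every jump is at least $-C\dl^4$, a long jump is at least $\ell\dl^4$, and the sum of the jumps is at most $2C_2\dl^3$. So at most $C/\dl$ steps are long. Choosing first which steps are long, we find at most $2^n(C\sqrt\ell)^n(C/\dl)^{C/\dl}$ chains with $n$ steps. Hence we can take $\log N_1\leq CE$.

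\emph{The region $Z_2$.} By the convexity of $\psi$ and by \eqref{eq-other}, each step multiplies $w$ by at least $\lambda_-=1+\psi'(a)$. The point which is $j$ steps before the end of a chain therefore has $\dl^3\leq w\leq\dl\lambda_-^{-j}$. So a chain has at most $n_*=2\ell/\log\lambda_-$ steps. A long step multiplies $w$ by at least $1+\ell\dl$, so at most $C/\dl$ steps are long. By \eqref{eq-short}, the number of chains with $n$ steps is at most
$$2^n\,(C/\dl)^{C/\dl}\,(C\sqrt\ell)^n\prod_{1\leq j\leq n_*}\dl^{-1}\lambda_-^{-j/2},$$
since every factor of the last product is at least $1$. The logarithm of that product is at most
$$\int_0^{n_*}\Big(\ell-\frac s2\log\lambda_-\Big)ds=\frac{\ell^2}{\log\lambda_-}=S+O(\ell^2).$$
The remaining factors, and the sum over $n$, contribute $O(E)$ to the logarithm. Hence we can take $\log N_2\leq S+CE$.
\end{proof}

\section{Horseshoes and topological entropy}\label{sec-horseshoe}

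By \eqref{eq-depth}, a trapped orbit multiplies its depth by about $\lambda$, and then subtracts the first $b_k$ which leaves the depth nonnegative. In this section we find a horseshoe for this rule. To control its return times, we require that the rejected children stay a definite distance from the edge. This takes some care when $b_0$ and $b_1$ are nearly equal, and in one of three cases we use the reversed flow.

\subsection{Safe steps}

Choose $C_5$ such that $|\theta-\theta_*|\leq C_5\dl^2$ on $F_k(\bR)$ for $-1\leq k\leq2$. Set
$$\bR'=\{0\leq d\leq3C_4\dl^4,\ |\theta-\theta_*|\leq C_5\dl^2\}\subset\bR.$$

\begin{defn}
The step from $p$ to $F_k(p)$ is \emph{safe} if both points lie in $\bR'$, and $d(F_j(p))\leq-\dl^8$ for all $j<k$.
\end{defn}

By \eqref{eq-depth} and Lemma~\ref{lem-gaps}, for $p\in\bR'$ and $j\leq-1$ we have $d(F_j(p))\leq d(F_{j+1}(p))-c_1\dl^4/2$. So a step from $p\in\bR'$ to $F_k(p)\in\bR'$ is safe in each of the following situations:
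\begin{itemize}
\item[(S1)] $k\leq0$ and $d(F_k(p))\leq c_1\dl^4/4$;
\item[(S2)] $k\leq1$ and $d(F_{k-1}(p))\leq-\dl^8$.
\end{itemize}

For $-1\leq j\leq2$, let $\Sigma_j=\bR'\cap F_j(\bR')$. On $\bR'$, the coordinate $x$ varies by $O(\dl^4)$ and $\theta$ varies by $O(\dl^2)$. By \eqref{eq-DF}, $\theta$ varies by $O(\dl^4)$ on $F_j(\bR')$. Choose one of its values $\theta_j$ there, and put $b_{j,k}=b_k(\theta_j)$. The Lipschitz bound in Lemma~\ref{lem-edge} gives
\begin{equation}\label{eq-memory}
b_k=b_{j,k}+O(\dl^{15/2})\ \text{ on }\Sigma_j,\qquad b_{j,k}-b_{j',k}=O(\dl^{11/2}).
\end{equation}

Let $c_2=\kappa^2c_1/48$. At least one of the following cases holds. In the first two, we define an index $k_*$, a number $B$, and two words $u,v$ in the indices of the branches. Words are applied from left to right.

\smallskip
\emph{Case I: $b_{0,0}\leq c_2\dl^6$.} Set
$$k_*=-1,\qquad B=b_{0,-1},\qquad u=(0),\qquad v=(-1,0).$$
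Then $c_1\dl^4\leq B\leq C_4\dl^4$.

\smallskip
\emph{Case II: $b_{0,0}>c_2\dl^6$ and $b_{1,1}>c_2\dl^6$.} Set
$$k_*=0,\qquad B=b_{0,0},\qquad u=(1,0),\qquad v=(0).$$
Since $\min(b_0,b_1)=0$, \eqref{eq-memory} shows that $b_1=0$ on $\Sigma_0$ and $b_0=0$ on $\Sigma_1$. Also $b_{1,0}=0$, so that $c_2\dl^6<B\leq C\dl^{11/2}$.

\smallskip
\emph{Case III: $b_{1,1}\leq c_2\dl^6$.} Consider the reversed flow, which has the same entropy and the same periods. Starting from an exit at a point $p$ with $x(p)\neq0$, it makes the excursions of the children of $p$ in the reverse order, until it meets a child with $N=\infty$. We accordingly renumber the branches by $k\mapsto1-k$, and define safe steps using the new numbering. This preserves \eqref{eq-depth} and Lemma~\ref{lem-gaps}, and turns Case III into Case I.

\smallskip
From now on we are in Case I or Case II. Since $B\geq c\dl^6$, \eqref{eq-depth} and \eqref{eq-memory} give
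\begin{equation}\label{eq-cut}
d(F_{k_*}(p))=\lambda\,d(p)-B+o(\dl B)\qquad\text{for } p\in\Sigma_0\text{ with } d(p)\leq2B.
\end{equation}

\subsection{Stretching and cutting}

A \emph{$D$-path} is a continuous path in $\Sigma_0$ on which $d$ takes values in $[0,D]$, starting at $0$ and ending at $D$. A path \emph{covers} a $D$-path along a word if some subpath is mapped onto a $D$-path by the branches of that word, with all steps safe. We use repeatedly the following fact: if $d\leq0$ at the start of a path and $d\geq D>0$ at its end, then on some subpath $d$ runs from $0$ to $D$ within $[0,D]$. Note that every branch maps points with $d=0$ to points with $d\leq0$. Put
$$\tau=\kappa\dl,\qquad D_0=\frac{\tau B}6,\qquad D_1=\Big(1-\frac\tau8\Big)\frac B\lambda,\qquad D_2=\Big(1+\frac\tau4\Big)\frac B\lambda.$$

\begin{lemma}\label{lem-cover}
\begin{enumerate}
\item If $D_0\leq D\leq D_1$ and $0<D'\leq(1+\tau/2)D$, then every $D$-path covers a $D'$-path along $u$.
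\item Every $D_2$-path covers a $D_0$-path along $v$.
\item There exists a $D_2$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a $D$-path, \eqref{eq-cut} gives
$$d(F_{k_*}(p))\leq-\tau B/8+o(\dl B)\leq-\dl^8.$$
The first letter of $u$ is $k_*+1$, so (S2) holds for the first step.

In Case I, on $\Sigma_0$ we have $b_0\leq2c_2\dl^6\leq\tau^2B/24\leq\tau D/4$. So $F_0$ maps the end of the path to a point of depth at least $(1+3\tau/4)D-\tau D/4\geq D'$. Take a subpath whose image has depth running from $0$ to $D'$ within $[0,D']$. As $D'\leq2B$, this image lies in $\bR'$, and so in $\Sigma_0$.

In Case II, $b_1=0$ on $\Sigma_0$. So $F_1$ multiplies depths by $\lambda+O(\dl^{3/2})$, and maps the path into $\Sigma_1$. There $b_0=0$, so $F_0$ multiplies depths by another such factor. The second step is safe by (S1), because all depths are $O(B)=o(\dl^4)$. The final image contains a $D'$-path.

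(2) By \eqref{eq-cut}, $F_{k_*}$ maps the end of the path to a point of depth $\tau B/4+o(\dl B)\geq\tau B/5$. Take a subpath whose image has depth running from $0$ to $\tau B/5$ within $[0,\tau B/5]$. This image lies in $\Sigma_{k_*}$, and the step is safe by (S1). In Case II, the image contains a $D_0$-path, and we are done.

In Case I, \eqref{eq-memory} gives $b_0\leq C\dl^{11/2}=o(\dl B)$ on $\Sigma_{-1}$. So $F_0$ maps the end of the new path to a point of depth at least $D_0$. We pass to a subpath once more, and this step is also safe by (S1).

(3) Apply $F_0$ to the segment $\bR'\cap\{\theta=\theta_*\}$. The ends of the image have $d\leq0$ and $d\geq2C_4\dl^4\geq D_2$.
\end{proof}

\subsection{The invariant set}

Let $\Lambda\subset\bR'$ be the set of points from which an infinite sequence of safe steps starts. The sets $\{p\mid\text{the step from $p$ to $F_k(p)$ is safe}\}$ are finite in number, compact and pairwise disjoint. So $\Lambda$ is compact, the safe step defines a continuous map $P\colon\Lambda\to\Lambda$, and the sequence of indices of the steps, or \emph{itinerary}, defines a continuous factor map onto a subshift.

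\begin{prop}\label{prop-horseshoe}
The map $P$ has topological entropy at least $c\dl/\ell$, and has a periodic point of period at most $2$.
\end{prop}

\begin{proof}
A $D_2$-path contains a $D_1$-path, and $D_2\leq(1+\tau/2)D_1$. So by Lemma~\ref{lem-cover}(1), every $D_2$-path covers a $D_2$-path along $u$. Next, apply Lemma~\ref{lem-cover}(2), and then apply Lemma~\ref{lem-cover}(1) with the successive sizes $\min\big((1+\tau/2)^jD_0,\,D_1\big)$. We find $n\leq C\ell/\dl$ such that every $D_2$-path also covers a $D_2$-path along $vu^n$.

By taking nested subpaths, we see that every infinite concatenation of the words $u$ and $vu^n$ is the itinerary of a point of $\Lambda$. These two words begin with different letters, and have length at most $2n+2$. So the entropy of $P$ is at least $(\log2)/(2n+2)$.

Take a point with itinerary $uuu\cdots$. Passing to a limit along its orbit gives a two-sided $P$-orbit in $\Lambda$ with the same periodic itinerary. By Lemma~\ref{lem-unique}, this orbit is periodic, with period at most the length of $u$.
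\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
We have $N=\infty$ on $\Lambda$. Let $p\in\Lambda$. By \eqref{eq-branches} and the definition of a safe step, Proposition~\ref{prop-small} applies to every child of $p$ which precedes $P(p)$. By Lemma~\ref{lem-excursion}, the orbit entering at $p$ makes the excursions of these children, and then enters at $P(p)$. The intermediate entries are at points with $N<\infty$, which are not in $\Lambda$. So if we view $\Lambda$ as a subset of the entry face, $P$ is the first return map of the flow to $\Lambda$.

All the points involved have $x\geq c\dl$. By Lemma~\ref{lem-wilson}(1) and Proposition~\ref{prop-small}, the return time is at most $C\dl^{-2}e^{S+CE}$, which is at most $e^{S+CE}$ with a larger $C$. It is also bounded below.

By Proposition~\ref{prop-horseshoe} and the variational principle, $P$ has an ergodic invariant measure with entropy at least $c\dl/\ell$. Its suspension is an invariant measure for the flow. By Abramov's formula \cite{Abramov1959}, the entropy of the suspension is that of the base divided by the mean return time. Hence
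$$h(\e)\geq(c\dl/\ell)\,e^{-S-CE}>0.$$
The periodic point in Proposition~\ref{prop-horseshoe} gives a periodic orbit of period at most $2e^{S+CE}$. With Proposition~\ref{prop-upper}, this shows that $\log(1/h(\e))$ and the logarithm of the shortest period are both $S+O(E)$.
\end{proof}

\begin{remark}\label{rmk-uniform}
\rm The constants in the proof, and the range of admissible $\e$, come from Taylor estimates, transversality, and positive lower bounds for continuous functions on compact sets. They can therefore be chosen uniformly over a compact smooth family of Wilson flows and unfoldings which satisfy Hypotheses~\ref{hyp-W} and \ref{hyp-I}.
\end{remark}

\begin{remark}\label{rmk-balanced}
\rm If $\nu_1/m_1=\nu_2/m_2$, then both insertions may contribute branches near the edge. Up to four of the functions $b_k$ can then be nearly minimal, and the three cases above no longer suffice. We do not know whether the entropy is positive for every small $\e>0$ in all such unfoldings.
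\end{remark}

\section{Smooth deformations of an arbitrary Kuperberg plug}\label{sec-all}

In this section we prove Theorem~\ref{thm-main1}. Given a Kuperberg plug $\mK$, we first make it nondegenerate, and then unfold it by a much smaller amount.

Let $\chi(r,z)\geq0$ be a bump function, even in $z$ and equal to $1$ near $(2,\pm1)$. Choose its support so small that, as a subset of $\mW$, it misses $\partial\mW$, the annulus $\{z=0\}$, and the sets $\sigma_i(\partial L_i\times[-2,2])$. For $s\geq0$ let
$$g_s=g+s\,\chi\cdot\big((r-2)^2+(|z|-1)^2\big),$$
and let $\Psi^s$ be the Wilson flow defined by $g_s$ and $f$. As $g\geq0$, its Hessian at $(2,\pm1)$ is positive semidefinite. So $g_s$ satisfies Hypothesis~\ref{hyp-W} for $s>0$.

There are smooth functions $T_i$ with $\sigma_i(p,z)=\Psi^0_{T_i(p,z)}(\sigma_i(p,-2))$. Set
$$\sigma_{i,s}(p,z)=\Psi^s_{T_i(p,z)}\big(\sigma_i(p,-2)\big).$$
For small $s$ these maps are embeddings close to $\sigma_i$, which agree with $\sigma_i$ near $\partial L_i\times[-2,2]$. They send vertical segments to arcs of $\Psi^s$-orbits. So they are insertions for the new Wilson flow, with the same entry faces and the same jump as before.

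Next, let $\chi_i\geq0$ be a bump function supported in the interior of $L_i$, and equal to $1$ near $o_i$. For small $s,\e_1,\e_2$, the formula
$$H_i(p)=p+\Big(\chi_i(p)\big(s|p-o_i|^2-\e_i\big),\ 0\Big)$$
defines a diffeomorphism of $L_i$. Let $\mK(s,\e_1,\e_2)$ be the plug given by $\Psi^s$ and the insertions $\sigma_{i,s}\circ(H_i^{-1}\times\mathrm{id})$. It depends smoothly on the parameters, and $\mK(0,0,0)=\mK$. Its jump at the point $\sigma_i(p,-2)$ exceeds that of $\mK$ by $\chi_i(p)(s|p-o_i|^2-\e_i)$.

\begin{proof}[Proof of Theorem~\ref{thm-main1}]
For small $s>0$, the plug $\mK(s,0,0)$ is a nondegenerate Kuperberg plug. Its unfolding $\mK(s,\e,0)$ has $\nu_1=1$ and $\nu_2=0$. By Theorem~\ref{thm-main2} and Remark~\ref{rmk-uniform}, the entropy of $\mK(s,\e,0)$ is positive for $0<\e<\e_0(s)$, where $\e_0(s)$ has a positive lower bound on each compact set of small positive $s$.

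Choose a smooth function $\eta$ on $[0,t_0)$, with all derivatives zero at $t=0$, such that $\eta(0)=0$ and $0<\eta(t)<\e_0(e^{-1/t})$ for $t>0$. To obtain one, sum a locally finite partition of unity on $(0,t_0)$ with sufficiently small positive coefficients. Define $\mK_0=\mK$ and
$$\mK_t=\mK\big(e^{-1/t},\eta(t),0\big)\ \text{ for } t>0,\qquad \mK_t=\mK\big(0,-e^{1/t},-e^{1/t}\big)\ \text{ for } t<0.$$
This family is $C^\infty$ in $t$. For $t>0$ the entropy is positive, so there are infinitely many periodic orbits by \eqref{eq-katok}.

For $t<0$ the jump has a positive minimum, so there are no cycles. A point with $x>0$ has a tree of bounded height, in which each vertex has finitely many children. As $x(o_i)>0$ for these plugs, we get $N(o_i)<\infty$. By Lemma~\ref{lem-types}, there are exactly two periodic orbits, and the entropy is zero by \eqref{eq-katok}.
\end{proof}

\section{A degenerate family with zero entropy}\label{sec-zero}

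We now prove Theorem~\ref{thm-main3}. The idea is to make the region $\{\rho\leq0\}$ much thinner than the distance between successive crossings of a Wilson orbit. For suitable $\e$, the cycles can then use only one branch.

\subsection{The family}

Start with a Kuperberg plug for which $g=x^2+y^2$ near each $\cO_i$, and $f=1$ near $\cO_1$. Let $\rho$ be its jump. Let $0\leq\chi(x,y)\leq1$ be a bump function equal to $1$ near the origin, rescaled to a small fixed size. In the $i$-th patch, replace $\rho$ by
$$(1-\chi)\rho+\chi\cdot\big(y^2+(x-\e)^{n_i}-\e\big),\qquad n_1=10,\quad n_2=2.$$
Both $\rho$ and $y^2+x^{n_i}$ are $O(x^2+y^2)$, so this is a $C^1$-small change when the size of the bump, and then $\e$, are small. As in Section~\ref{sec-all}, it is realized by a diffeomorphism of $L_i$ which changes only the coordinate $x$. The functions $\Theta_i$ and $\Xi_i$ are not affected.

For $\e=0$ we obtain a Kuperberg plug. For small $\e$, the minimum of the jump on each face is $-\e$, and it is attained only at $(\e,0)$. So the Parametrized Radius Inequality holds.

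From now on $\rho$ is the new jump, and $\Theta=\Theta_1$, $\Xi=\Xi_1$. For $\e>0$ we set, in this section,
$$\psi(x)=(x-\e)^{10}-\e,\qquad X=\e+\e^{1/10},\qquad d=X-x,\qquad \theta_*=\Theta(X,0).$$
Then $\psi(X)=0$ and $\e\leq X^{10}$, and $\rho\leq0$ only where $|x|\leq X$. For $x>0$, integration gives
$$\Xi(x,y)=\frac1x\Big(\frac\pi2+\arctan\frac yx\Big)+\text{(a function smooth near the origin)}.$$
So there is a sequence $\e_n\to0^+$ for which $\theta_*+\Xi(X,0)\in2\pi\mZ$. We take $\e$ in this sequence, and sufficiently small.

The Wilson orbit of $(X,\theta_*)$ crosses the first patch at height $0$. By implicit differentiation, this crossing continues to a function $y(p)$ on the rectangle $V=\{|d|\leq X^3,\ |\theta-\theta_*|\leq X\}$, with
\begin{equation}\label{eq-yV}
\partial y/\partial x=\pi/2+o(1),\qquad \partial y/\partial\theta=O(X^2).
\end{equation}
Let $F(p)$ be the corresponding child. By Lemma~\ref{lem-wilson}(2), for $p\in V$ all other crossings of the first patch have $|y|\geq cX^2$.

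\subsection{The periodic orbits}

\begin{lemma}\label{lem-band2}
There is a constant $A$ such that $N=\infty$ on $\cT_1=\{-3X\leq x\leq X-AX^4\}$.
\end{lemma}

\begin{proof}
Let $\cT_2=\{0\leq d\leq AX^4,\ |\theta-\theta_*|\leq X^{-2}d\}\subset V$. It suffices to show that each point of $\cT_1\cup\cT_2$ with $x\neq0$ has a child in $\cT_1\cup\cT_2$. We use primes for the coordinates of the child.

A point of $\cT_1$ with $x\ne0$ has a crossing of the first patch with $|y|\leq CX^2$. This child satisfies $-3X\leq x+\psi(x)\leq x'\leq x+CX^4$. If it is not in $\cT_1$, then $(A-C)X^4\leq d'\leq AX^4$ and $|\theta'-\theta_*|\leq CX^2$. For small $X$, these constants $C$ do not depend on $A$. So the child lies in $\cT_2$ if $A$ is large.

For $p\in\cT_2$, \eqref{eq-yV} gives $y(p)=O(d)$, so the jump to $F(p)$ is $O(d^2+X^9d)$. Thus $d'=(1+o(1))d$ and $|\theta'-\theta_*|\leq Cd\leq X^{-2}d'$. Hence $F(p)\in\cT_1\cup\cT_2$.
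\end{proof}

\begin{lemma}\label{lem-onebranch}
Every cycle is a periodic orbit of $F$ in $V$.
\end{lemma}

\begin{proof}
Let $(p_j)$ be a cycle, and let $D=\max_jd(p_j)$. Looking at the extreme values of $x_j$, as in Proposition~\ref{prop-location}, we get $-2X\leq x_j\leq X$. We have $\rho(q_j)\leq D\leq3X$. So $q_j$ lies in the part of a patch where $\chi=1$, and its height satisfies
\begin{equation}\label{eq-heights}
y(q_j)^2\leq D+\e.
\end{equation}
By Lemma~\ref{lem-wilson}(2), the neighbor satisfies
$$|x(p_j^*)-x_{j+1}|\leq C(X^2+D)(X^2+\sqrt D)=o(X).$$
It has a finite tree, so it is not in $\cT_1$. Hence $D\leq AX^4+C(X^2+D)(X^2+\sqrt D)$, which gives $D\leq CX^4$. In the second patch $\rho\geq cX^2$ when $x\geq X/2$, so all the points $q_j$ lie in the first patch. By \eqref{eq-heights}, we have $\theta(p_j)=\theta_*+O(X^2)$, so the cycle lies in $V$.

Now choose $j$ such that $x_{j+1}$ is minimal. Then $-\e\leq\rho(q_j)\leq0$, and
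$$\rho(q_{j-1})=x_j-x_{j-1}\leq x_j-x_{j+1}\leq\e.$$
So the heights of $q_{j-1}$ and $q_j$ are both $O(X^5)$. The first of these bounds gives $\theta(p_j)=\theta_*+O(X^4)$. The second shows that $p_{j+1}=F(p_j)$, with $y(p_j)=O(X^5)$. By \eqref{eq-yV}, we get $d(p_j)=O(X^5)$, and so $D=O(X^5)$. Now \eqref{eq-heights} shows that all the heights along the cycle are $o(X^2)$. So every step is given by $F$.
\end{proof}

\begin{lemma}\label{lem-two}
Every periodic orbit of $F$ in $V$ is a fixed point, and there are at most two of these.
\end{lemma}

\begin{proof}
On $V$ we have $y=O(X^3)$, so \eqref{eq-yV} gives
$$DF=\begin{pmatrix}1+o(1)&o(1)\\O(1)&o(1)\end{pmatrix}.$$
Let $(\Delta x,\Delta\theta)$ be the difference between two points of $V$, and fix a large constant $M$. If $|\Delta\theta|\leq M|\Delta x|$, then $F$ preserves this inequality and the sign of $\Delta x$. Otherwise, $F$ divides $|\Delta\theta|$ by at least $2$. For two distinct periodic points, the second alternative cannot hold at all times. So the first holds at some time, and then at all times by periodicity. Thus the points of a periodic orbit have distinct $x$-coordinates, and $F$ preserves their order. The orbit is therefore a single point.

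A fixed point has the form $(x,\Theta(x,y))$, where $y^2+\psi(x)=0$ and $(\Theta+\Xi)(x,y)=(\Theta+\Xi)(X,0)$. For $|x-X|\leq X^3$, the second equation defines a curve $y=Y(x)$ with $Y'=\pi/2+o(1)$ and $Y=O(X^3)$. The second derivatives of $\Theta+\Xi$ are $O(X^{-3})$ there, and $\partial_y(\Theta+\Xi)\asymp X^{-2}$, so $Y''=O(1/X)$. It follows that $Y^2+\psi$ is strictly convex, and has at most two zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main3}]
Since $x(o_i)=O(\e)$, Lemma~\ref{lem-band2} excludes periodic orbits of type $(0)$. By Lemmas~\ref{lem-onebranch} and \ref{lem-two}, there are at most two periodic orbits of each of the types $(+)$ and $(-)$. The entropy is then zero by \eqref{eq-katok}.
\end{proof}

\end{document}
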